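\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,lined]{algorithm2e}
\usepackage{hyperref}
\SetKwFor{ForAllPar}{forall}{in parallel do}{end}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\Recouple}{\mathsf{Recouple}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\F}{\mathcal{F}}

\title{Parallelize Single-Site Dynamics by Maximal Coupling:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
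Liu and Yin proved that a single-site dynamics on $n$ sites can be simulated exactly up to time $T$ in parallel depth $O(\rho(T+\log n))$, whenever some $\ell_p$ operator norm of its Dobrushin influence matrix is at most $\rho$, with $\rho\ge1$. We give a short, self-contained proof. The original algorithm couples all update distributions at once, and its analysis sums over chains in a random dependency graph. We couple only consecutive iterations, by the textbook maximal coupling, and the convergence analysis becomes one induction using Pascal's rule. The same induction gives the exponential speedup for $\rho<1$, now for any number of spins instead of two.
\end{abstract}

\section{Introduction}

Markov chains that update one variable at a time are a standard tool for sampling from high-dimensional distributions. Let $G=(V,E)$ be a graph with $n\ge2$ sites, $m$ edges and maximum degree $\Delta$, and let $Q$ be a set of $q\ge 2$ spins. A \emph{single-site dynamics} is given by a distribution $P_v^\sigma$ over $Q$ for each site $v$ and each configuration $\sigma\in Q^V$. This distribution depends only on the spins of $\sigma$ in $N_v^+$, the set consisting of $v$ and its neighbors. Glauber dynamics and Metropolis chains are examples.

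\begin{center}
\fbox{\parbox{0.9\linewidth}{\textbf{The continuous-time dynamics $(X_t)_{t\ge0}$.}
The sites carry independent Poisson clocks of rate $1$. At a ring of $v$, the spin of $v$ is replaced by a fresh sample from $P_v^\sigma$, where $\sigma$ is the configuration just before the ring.}}
\end{center}

\paragraph{Parallel simulation.}
About $nT$ updates take place by time $T$, and each reads the outcomes of earlier ones. Forbidding simultaneous updates at adjacent sites can cost a factor of order $\Delta$ in parallel time. Feng, Hayes and Yin~\cite{FHY21} avoided this loss for a class of Metropolis chains. Liu and Yin~\cite{LY22,LY25} avoided it for every single-site dynamics with bounded influences, and obtained $\mathsf{RNC}$ samplers for the hardcore and Ising models in their uniqueness regimes. This paper gives a simpler proof of their simulation theorem.

\subsection{Our Results}

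\paragraph{Dobrushin's criterion.}
The hypothesis is the one used in \cite{LY25}.

\begin{definition}[influence matrix]
For $u,v\in V$, let $R(u,v)$ be the maximum of $\dtv(P_v^\sigma,P_v^\tau)$ over all $\sigma,\tau\in Q^V$ that agree outside $u$. Here $\dtv$ is total variation distance.
\end{definition}

\begin{condition}\label{cond}
For some $p\in[1,\infty]$, the $\ell_p$ operator norm of $R$ is at most $\rho$.
\end{condition}

\paragraph{Main theorems.}
The algorithm accesses the dynamics through an oracle for the probabilities $P_v^\sigma(z)$. Its output has exactly the right distribution, and the resource bounds hold with high probability. Formal statements are in Section~\ref{sec:impl}.

\begin{theorem}[informal]\label{thm:linear}
Under Condition~\ref{cond} with $\rho\ge1$, the dynamics can be simulated from any initial state up to any time $T\le\mathrm{poly}(n)$ in depth $O(\rho(T+\log n))$ on $O((m+nq^2)\log n)$ processors.
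\end{theorem}

This is the main theorem of \cite{LY25}, where the processor bound is $O((m+nq^2\log^2n)\log n)$. We also prove its two companions. The first was proved there for $q=2$.

\begin{theorem}[informal]\label{thm:exp}
Under Condition~\ref{cond} with $\rho<1$, for any $q$, the dynamics can be simulated up to any time $T\ge1$ in depth $O\big(\frac{\log T+\log n}{1-\rho}\big)$ on $O((m+nq^2)T+\Delta\log n)$ processors.
\end{theorem}

\begin{theorem}[informal]\label{thm:dist}
In the setting of Theorem~\ref{thm:linear}, the dynamics can be simulated on the network $G$, with inverse-polynomial error, in $O(\rho(T+\log n))$ rounds with messages of $O(\log n\log q)$ bits.
\end{theorem}

Remark~\ref{rem:compare} compares these bounds with the printed ones in detail.

\paragraph{What becomes simpler.}
As in \cite{LY25}, we guess the outcomes of all updates and revise the guesses in parallel rounds until none changes. The original proof has three substantial parts. It analyzes a \emph{universal coupling} of all distributions on $Q$, and implements it by a data structure with random running time. It bounds the probability of a revision by a sum over chains in a dependency graph. It then averages that sum over the clocks, in one calculation for the linear speedup and in another for the exponential speedup.

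We need none of these. A guess has to be coupled only with the guess of the previous round, whose distribution is known, so the maximal coupling of two distributions suffices. Also, we average over the updated site at each step, instead of fixing the schedule first. This gives a two-term recurrence, whose solution is a binomial tail. Both speedups are read off from it.

\subsection{Related Work in Coupled Iteration}

Iterating over the whole trajectory, and cutting time into windows to save processors, are ideas of Liu and Yin~\cite{LY22,LY25}. Their universal coupling is due to Kleinberg and Tardos~\cite{KT02} and Holenstein~\cite{Hol07}. It loses a factor of up to $2$ against total variation distance, which no universal coupling can avoid in general~\cite{BGH20}. For this reason the analysis in \cite{LY25} gives an exponential speedup for general $q$ only when $\rho<1/2$. The closest later analysis we know is by Chen, Liu, Yin and Zhang~\cite[Appendix~A]{CLYZ25}. It bounds the disagreement between consecutive rounds for Boolean Glauber dynamics, assuming contraction on a likely set of configurations, and does not treat large $\rho$. Grazzi and Zanella~\cite{GZ25} study a similar Picard iteration for Metropolis chains.

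Maximal coupling of consecutive iterates is not our invention. So, Kook, Jang and Park~\cite{SKJP26} use it to decode autoregressive models, building on speculative decoding~\cite{LKM23}, and measure the speedup experimentally. Our recurrence is a variant, with an extra index for the round, of the one used to derive rapid mixing from Dobrushin conditions~\cite{Hay06,DGJ09}. Its solution parallels the factorial error bound for Picard iteration of differential equations. Our contribution is to combine these ideas into a short proof of the theorems above.

\section{Preliminaries}

We write $\log$ for $\log_2$, $a_+$ for $\max\{a,0\}$, and $\one$ for the all-ones column vector.

\paragraph{The continuous-time chain.}
A \emph{schedule} is a sequence of sites $v_1,\dots,v_N$. Its \emph{sequential run} from $x\in Q^V$ is the process with $Z_0=x$, in which $Z_i$ arises from $Z_{i-1}$ by redrawing the spin of $v_i$ from $P_{v_i}^{Z_{i-1}}$. List the rings in a time window in chronological order. Given the clocks, the dynamics is the sequential run of the resulting schedule. Given only the number $N$ of rings, the sites $v_1,\dots,v_N$ are independent and uniform.

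\paragraph{Three inequalities.}
Changing $\sigma$ into $\tau$ one site at a time gives
\begin{equation}\label{eq:lip}
\dtv(P_v^\sigma,P_v^\tau)\le\sum_{u:\,\sigma(u)\ne\tau(u)}R(u,v).
\end{equation}
Under Condition~\ref{cond}, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\one^{\top}R^\ell\one\le n^{1-1/p}\,\|R^\ell\one\|_p\le n\rho^\ell .
\end{equation}
If $S$ is binomial or Poisson with mean $a$, and $k\ge1$ is an integer, then
\begin{equation}\label{eq:tail}
\Pr[S\ge k]\le\E\binom Sk\le\frac{a^k}{k!}\le\Big(\frac{\e a}{k}\Big)^k.
\end{equation}

\paragraph{Maximal coupling.}
Let $\mu,\nu$ be distributions on $Q$, and let $\mu(y)>0$. The procedure $\Recouple(y,\mu,\nu)$ keeps $y$ with probability $\min\{1,\nu(y)/\mu(y)\}$. Otherwise it returns a spin $z$ drawn with probability proportional to $(\nu(z)-\mu(z))_+$. If $\mu=\nu$, it always keeps $y$.

\begin{lemma}[folklore]\label{lem:max}
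If $Y\sim\mu$ and $Y'=\Recouple(Y,\mu,\nu)$, then $Y'\sim\nu$ and $\Pr[Y'\ne Y]=\dtv(\mu,\nu)$.
\end{lemma}
\begin{proof}
The spin is discarded with probability $\sum_y(\mu(y)-\nu(y))_+=\dtv(\mu,\nu)$. This also equals $\sum_z(\nu(z)-\mu(z))_+$. Hence $\Pr[Y'=z]=\min\{\mu(z),\nu(z)\}+(\nu(z)-\mu(z))_+=\nu(z)$. A discarded spin has $\nu(y)<\mu(y)$, so it is not drawn again.
\end{proof}

\paragraph{Computation models.}
As in \cite{LY25}, we use the arbitrary-write $\mathsf{CRCW}$ $\mathsf{PRAM}$ with real numbers and with uniform and exponential random variables. An oracle call takes one step once $\sigma(N_v^+)$ is written in memory. We use two standard routines~\cite{JaJa92}. Prefix sums of $k$ numbers take depth $O(\log 2k)$ on $k$ processors. Their minimum takes depth $O(1)$ on $k^2$ processors, by comparing all pairs.

In particular, \emph{$\Recouple$ takes depth $O(1)$ on $q^2$ processors}. To draw $z$ proportionally to weights $w(z)$, take independent rate-$1$ exponentials $\xi_z$ and minimize $\xi_z/w(z)$ over the spins with $w(z)>0$.

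In the $\mathsf{CONGEST}$ model, the sites are processors with unrestricted local computation. In each synchronous round, each site sends one message of bounded length to each neighbor.

\section{A Locally-Iterative Algorithm with Maximal Coupling}

Fix an initial configuration $x$ and a schedule $v_1,\dots,v_N$. In round $\ell$, Algorithm~\ref{alg} holds a guess $Y_i^\ell$ for the outcome of update $i$, and a distribution $\mu_i^\ell$. Let $X_i^\ell$ be the configuration obtained from $x$ by writing $Y_1^\ell,\dots,Y_i^\ell$ at the sites $v_1,\dots,v_i$, in this order. In particular, $X_0^\ell=x$.

\begin{algorithm}[ht]
\SetKwInOut{Input}{Input}
\Input{configuration $x\in Q^V$ and schedule $v_1,\dots,v_N$.}
$\ell\gets0$; for all $i$, let $Y_i^0\gets x(v_i)$ and let $\mu_i^0$ be the point mass at $x(v_i)$\;
\Repeat{$Y^\ell=Y^{\ell-1}$}{
 $\ell\gets\ell+1$\;
 \ForAllPar{$i\in\{1,\dots,N\}$}{
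  $\mu_i^\ell\gets P_{v_i}^{\sigma}$, where $\sigma=X_{i-1}^{\ell-1}$\;
  $Y_i^\ell\gets\Recouple(Y_i^{\ell-1},\mu_i^{\ell-1},\mu_i^\ell)$, using fresh randomness\;
 }
}
\Return{$Y^\ell$}\;
\caption{Simulating a schedule}\label{alg}
\end{algorithm}

\begin{lemma}[convergence and correctness]\label{lem:correct}
For every $x$ and every schedule, Algorithm~\ref{alg} halts at some round $\ell\le N+1$, and its final configurations $(X_0^\ell,\dots,X_N^\ell)$ are distributed as the sequential run.
\end{lemma}

\begin{lemma}[fast convergence]\label{lem:fast}
Assume Condition~\ref{cond}, and let $v_1,\dots,v_N$ be independent and uniform. For every $x$ and every $\ell\ge1$, the probability that Algorithm~\ref{alg} needs more than $\ell+1$ rounds is at most
\[
Nn\,\rho^\ell\,\Pr[\Bin(N,1/n)\ge\ell].
\]
\end{lemma}

The factor $\rho^\ell$ gives the exponential speedup, and the binomial tail gives the linear speedup.

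For both proofs, let the loop run forever, so that all variables are defined for every $\ell$. We reveal the randomness update by update, rather than round by round. Let $\F_i$ consist of $v_1,\dots,v_i$ and the random choices made by updates $1,\dots,i$ in \emph{all} rounds. No update reads a later one, so $\F_i$ determines $X_j^\ell$ for all $j\le i$ and all $\ell$.

Thus, given $\F_{i-1}$ and $v_i$, the whole sequence $\mu_i^0,\mu_i^1,\dots$ is fixed, while the random choices of update $i$ are still fresh. Applying Lemma~\ref{lem:max} along this sequence shows that, for every $\ell\ge0$,
\begin{equation}\label{eq:key}
Y_i^\ell\sim\mu_i^\ell
\quad\text{and}\quad
\Pr[Y_i^{\ell+1}\ne Y_i^\ell]=\dtv(\mu_i^{\ell+1},\mu_i^\ell),
\qquad\text{conditionally on $\F_{i-1}$ and $v_i$.}
\end{equation}

\subsection{Worst-case Convergence and Correctness}

\begin{proof}[Proof of Lemma~\ref{lem:correct}]
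Put $Z_i=X_i^i$. We claim that $X_i^\ell=Z_i$ for all $\ell\ge i$. This is clear for $i=0$. If it holds for $i-1$, then $\mu_i^\ell=P_{v_i}^{Z_{i-1}}$ for all $\ell\ge i$. So $Y_i^\ell$ does not change after round $i$, and the claim holds for $i$.

Consequently, $Z_i$ is $Z_{i-1}$ with $Y_i^i$ written at $v_i$. By \eqref{eq:key}, the law of $Y_i^i$ given $\F_{i-1}$ is $P_{v_i}^{Z_{i-1}}$. Hence $(Z_i)$ is distributed as the sequential run.

The claim also gives $Y^{N+1}=Y^N$, so the algorithm halts by round $N+1$. Whenever $Y^\ell=Y^{\ell-1}$, we have $\mu^{\ell+1}=\mu^\ell$, and therefore $Y^{\ell+1}=Y^\ell$. So nothing changes after the halting round, and the final configurations are $Z_0,\dots,Z_N$.
\end{proof}

\subsection{Fast Average-case Convergence}

\begin{proof}[Proof of Lemma~\ref{lem:fast}]
Define row vectors $d_i^\ell$ by
\[
d_i^\ell(v)=\Pr[X_i^{\ell+1}(v)\ne X_i^\ell(v)].
\]
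Let $i,\ell\ge1$, and fix $v$. The site $v_i$ is independent of $\F_{i-1}$. With probability $1-1/n$ it differs from $v$, and then update $i$ leaves the spin of $v$ alone in both rounds. With probability $1/n$ it equals $v$. In that case, by \eqref{eq:key} and \eqref{eq:lip}, the two rounds disagree at $v$ with conditional probability
\[
\dtv\Big(P_v^{X_{i-1}^{\ell}},\,P_v^{X_{i-1}^{\ell-1}}\Big)
\le\sum_{u:\,X_{i-1}^{\ell}(u)\ne X_{i-1}^{\ell-1}(u)}R(u,v).
\]
Averaging over $\F_{i-1}$ gives, entrywise,
\begin{equation}\label{eq:rec}
d_i^\ell\le\Big(1-\frac1n\Big)d_{i-1}^\ell+\frac1n\,d_{i-1}^{\ell-1}R .
\end{equation}
The numbers $b_i^\ell=\Pr[\Bin(i,1/n)\ge\ell]$ satisfy Pascal's rule $b_i^\ell=(1-\frac1n)b_{i-1}^\ell+\frac1nb_{i-1}^{\ell-1}$. Since $R$ is nonnegative, induction on $i$ yields
\[
d_i^\ell\le b_i^\ell\,\one^{\top}R^\ell\qquad\text{for all }i,\ell\ge0.
\]
The boundary cases are $d_0^\ell=0$ and $d_i^0\le\one^{\top}$.

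If more than $\ell+1$ rounds are needed, then $X_i^{\ell+1}(v)\ne X_i^\ell(v)$ for some $i\in\{1,\dots,N\}$ and some $v$. By the union bound and \eqref{eq:holder}, this has probability at most $\sum_{i=1}^Nd_i^\ell\one\le N\,b_N^\ell\,n\rho^\ell$.
\end{proof}

\section{Parallel and Distributed Implementations}\label{sec:impl}

The algorithm cuts $[0,T]$ into $J$ windows of length $h=T/J$. For each window in turn, it generates the clocks and runs Algorithm~\ref{alg} from the current configuration.

\begin{theorem}[Theorems~\ref{thm:linear} and~\ref{thm:exp}, formally stated]\label{thm:formal}
Fix $c_0,c_1>0$. Given $G$, $X_0\in Q^V$, $T>0$ and the oracle, this algorithm has a $\mathsf{CRCW}$ $\mathsf{PRAM}$ implementation with the following properties.
\begin{enumerate}
\item\label{it:exact} For every $J$, it outputs the times, sites and outcomes of all updates, and the final state $X_T$, with exactly their joint law under the dynamics started at $X_0$.
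\item\label{it:linear} Assume Condition~\ref{cond} with $\rho\ge1$, let $T\le n^{c_0}$, and take $J=\lceil T/\log n\rceil$. With probability at least $1-n^{-c_1}$, it has depth $O_{c_0,c_1}(\rho(T+\log n))$ on $O((m+nq^2)\log n)$ processors.
\item\label{it:exp} Assume Condition~\ref{cond} with $\rho<1$, and take $J=1$. With probability at least $1-n^{-c_1}$, it has depth $O_{c_1}\big(\frac{\log\lceil T\rceil+\log n}{1-\rho}\big)$ on $O((m+nq^2)\lceil T\rceil+\Delta\log n)$ processors.
\end{enumerate}
\end{theorem}

We first specialize Lemma~\ref{lem:fast} to one window. For $\epsilon\in(0,1)$, set
\[
K=\Big\lceil2\e h+\log\frac n\epsilon\Big\rceil,\qquad
L=\begin{cases}
\big\lceil 2\e\rho K+\log(n^2K/\epsilon)\big\rceil&\text{if }\rho\ge1,\\[3pt]
\big\lceil \frac1{1-\rho}\ln(n^2K/\epsilon)\big\rceil&\text{if }\rho<1.
\end{cases}
\]
Let $M_v$ be the number of rings of $v$ in the window. Call the window \emph{good} if $M_v<K$ for all $v$ and Algorithm~\ref{alg} halts within $L+1$ rounds.

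\begin{corollary}\label{cor:good}
Under Condition~\ref{cond}, from any starting configuration, a window is good with probability at least $1-2\epsilon$.
\end{corollary}
\begin{proof}
By \eqref{eq:tail}, $\Pr[M_v\ge K]\le2^{-K}\le\epsilon/n$. So with probability at least $1-\epsilon$, all $M_v<K$, which implies $N\le nK$. Now condition only on $N$, and suppose that $N\le nK$. By Lemma~\ref{lem:fast} and \eqref{eq:tail}, more than $L+1$ rounds are needed with probability at most
\[
n^2K\,\rho^L\min\{1,(\e K/L)^L\}.
\]
This is at most $n^2K2^{-L}\le\epsilon$ if $\rho\ge1$, and at most $n^2K\e^{-(1-\rho)L}\le\epsilon$ if $\rho<1$.
\end{proof}

\subsection{Parallel Implementation}

\begin{proof}[Proof of Theorem~\ref{thm:formal}]
Item~\ref{it:exact} follows from Lemma~\ref{lem:correct} and the Markov property. For the other items, we implement a window as follows. Depths are stated for a good window.

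\emph{Clocks.} Each site draws exponential waiting times in batches of $\lceil h\rceil$ and takes prefix sums, until their total exceeds $h$. There are at most $\lceil K/\lceil h\rceil\rceil$ batches, each of depth $O(\log(2\lceil h\rceil))$. Since $\log(2\lceil h\rceil)\le\lceil h\rceil$, the total depth is $O(\log(nK/\epsilon))$.

\emph{Setup.} Give each update at $v$ a group of $w_v=|N_v^+|+q^2$ processors, allocated by prefix sums over the sites and binary search. For each $u\in N_v^+$, one processor of the group finds by binary search the last ring of $u$ strictly before this update. This takes depth $O(\log(nK))$. The global order of the rings is never computed.

\emph{Rounds.} The processor for $u$ copies the current guess for the ring it found, or $x(u)$ if there is none. This writes down $X_{i-1}^{\ell-1}$ on $N_v^+$. The group then makes $q$ simultaneous oracle calls and runs $\Recouple$. A concurrent write records whether any guess changed. So each round has depth $O(1)$. After the last round, each site that rang adopts the outcome of its last update.

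Since $\log(nK/\epsilon)=O(L)$, a good window takes depth $O(L)$ on $O(n\lceil h\rceil+W)$ processors, where
\[
W=\sum_vw_vM_v\qquad\text{and}\qquad\sum_vw_v=O(m+nq^2).
\]
Take $\epsilon=n^{-c_1}/(3J)$. By Corollary~\ref{cor:good}, all windows are good with probability at least $1-\frac23n^{-c_1}$. Constant factors in the processor count that depend on $c_0,c_1$ can be moved into the depth, by letting each processor simulate several.

For Item~\ref{it:linear}, we have $h\le\log n$ and $J\le2n^{c_0}$. Hence $K=O(\log n)$ and $L=O(\rho\log n)$. The depth is $O(JL)=O(\rho(T+\log n))$, and $W\le K\sum_vw_v=O((m+nq^2)\log n)$.

For Item~\ref{it:exp}, we have $h=T$ and $K=O(T+\log n)$, so $L$ satisfies the stated depth bound. Let $w=\max_vw_v=\Delta+1+q^2$. As $\e^s-1\le2s$ on $[0,1]$,
\[
\E\,\e^{W/w}=\exp\Big(T\sum_v(\e^{w_v/w}-1)\Big)\le\exp\Big(\frac{2T}{w}\sum_vw_v\Big).
\]
By Markov's inequality, with probability at least $1-\epsilon$,
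\[
W\le2T\sum_vw_v+w\ln(1/\epsilon)=O\big((m+nq^2)\lceil T\rceil+\Delta\log n\big).\qedhere
\]
\end{proof}

\begin{remark}[comparison with the printed bounds]\label{rem:compare}
The depth bound $O(\rho(T+\log n))$ is printed in \cite{LY25} without a lower bound on $\rho$. One is needed, since depth cannot tend to $0$, and the restatement in \cite{HKLYZ26} assumes $\rho\ge1$, as we do. Condition~\ref{cond} with a smaller $\rho$ implies the condition with $\rho=1$.

For Item~\ref{it:exp} with $q=2$, the printed processor bound is $O(mT)$, which presumes $T\ge1$ and $n=O(m)$. Under these conventions our bound is $O(mT)$ whenever $\Delta\log n\le mT$, and in particular for all $T\ge\log n$. For smaller $T$, the extra term is the cost of copying the oracle's arguments, and the algorithm of \cite{LY25} pays for this too. On a star with $T=1$, for any fixed $k$, both algorithms use at least $km$ processors with probability at least $1/(\e\,k!)$.

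The term disappears if the oracle accepts its argument as a list of addresses. For $1\le T\le\log n$, one processor for each pair $(v,u)$ with $u\in N_v^+$ then builds these lists once, by merging the ring times in $O(K)=O(\log n)$ steps. After that, a round needs only $4N$ processors, and $N=O(nT)$ with high probability by \eqref{eq:tail}. In that model the bound is $O(mT)$ for all $T\ge1$.
\end{remark}

\subsection{Distributed Implementation}

Here each site $v$ knows $n$, $T$, $\rho$, its initial spin, and its own update distributions.

\begin{theorem}[Theorem~\ref{thm:dist}, formally stated]
Assume Condition~\ref{cond} with $\rho\ge1$, and let $0<T\le n^{c_0}$. There is a $\mathsf{CONGEST}$ algorithm on $G$ that runs for $O_{c_0,c_1}(\rho(T+\log n))$ rounds with messages of $O(\log n\log q)$ bits, and whose output is within total variation distance $n^{-c_1}$ of $X_T$.
\end{theorem}
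\begin{proof}
Use $J,h,\epsilon,K,L$ as in Item~\ref{it:linear} above. Cut each window into $B=\lceil(nh)^2/\epsilon\rceil$ equal slots. The expected number of pairs of rings that share a slot is $(nh)^2/(2B)\le\epsilon$.

In each window, every site spends $K+1$ rounds sending its current spin and the slot numbers of its rings, one per message. If no slot is shared, this tells each site the order of the rings in its neighborhood. The sites then perform $L+1$ rounds of Algorithm~\ref{alg}, without the halting test. Each message holds the sender's at most $K$ guesses. A site that has $K$ or more rings, or sees a shared slot, keeps to the timetable and otherwise acts arbitrarily.

This takes $J(K+L+2)=O(\rho(T+\log n))$ rounds, with messages of $O(\log B+K\log q)=O(\log n\log q)$ bits. Splitting messages moves the dependence on $c_0,c_1$ into the number of rounds. Run the exact algorithm with the same random choices. The two outputs agree if every window is good and has no shared slot, and this fails with probability at most $3\epsilon J=n^{-c_1}$.
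\end{proof}

\section{Conclusion and Open Problems}

Both speedups come from the recurrence \eqref{eq:rec}. The maximal coupling loses no constant factor in it, so the exponential speedup reaches the threshold $\rho<1$ for every number of spins.

\paragraph{Open problems.}
Condition~\ref{cond} enters only through the bound \eqref{eq:holder} on worst-case influences. Is it enough to bound the influences along typical trajectories, as \cite{CLYZ25} does in a contractive Boolean setting? Also, for $\rho<1$, can the depth in Theorem~\ref{thm:exp} be achieved exactly, with the same oracle, on a number of processors that grows only polylogarithmically with $T$?

\end{document}
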